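\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}

\title{Robin Hood Hashing has constant variance:\\ a proof by one Riemann sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ten years ago, Poblete and Viola proved that the variance of the search cost in Robin Hood hashing stays bounded as the load factor $\alpha$ tends to $1$. They compared the recurrence for the distribution of this cost with a differential equation, and obtained the constant $\pi^2/3+1/3$, which they later lowered to $\pi^2/3$.

We give a simpler proof, in which the solution of the recurrence is never estimated. After one telescoping subtraction, the variance is bounded by a lower Riemann sum of a decreasing function. This also gives a smaller constant: the variance is less than $\pi^2/3-1<2.29$ for every $\alpha<1$. The recurrence itself is derived by counting the cells that a set of probes has hit.

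For the steady state of a table with deletions, the same subtraction shows that the variance is $\beta-\ln\beta+O(1)$, where $\beta=1/(1-\alpha)$.
\end{abstract}

\section{Introduction}

Robin Hood hashing, due to Celis, Larson and Munro \cite{CelisT,CLM}, is the open addressing scheme in which a contested cell goes to the key that has made more probes. The mean search cost grows without bound as the table fills up. The computations of Celis \cite{CelisT} indicated that its variance does not, and stays close to $1.883$.

Those computations start from a recurrence. Let $X$ be the search cost of a random key in an infinite table with load factor $\alpha$, and let $r_i=\alpha\sum_{j\ge i}\Pr\{X\ge j\}$. Celis found that
\begin{equation}\label{eq:celis}
r_1=\ln\beta,\qquad r_i-r_{i+1}=1-e^{-r_i},
\qquad\text{where }\beta=\frac1{1-\alpha}.
\end{equation}
Thirty years later, Poblete and Viola \cite[Theorem 2]{PV16} deduced that the variance of $X$ satisfies
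\begin{equation}\label{eq:PV}
\sigma_\alpha^2\le\frac{\pi^2}{3}+\frac13+O\!\left(\frac{\ln\beta}{\beta}\right).
\end{equation}
They solve the differential equation $Q'=e^{-Q}-1$, prove $r_i\le Q(i)$ by a comparison lemma, and estimate $\sum_i Q(i)$ by the Euler--Maclaurin formula with remainder. The resulting integral must then be expanded asymptotically, because its leading term, of order $\ln^2\beta$, has to cancel against the square of the mean. The journal version \cite{PV19}, as described in its abstract, also works with the associated differential equation and reaches the bound $\pi^2/3$. We know of no other proof.

In this paper we perform the cancellation first, exactly and term by term. What remains is a Riemann sum whose partition points are the $r_i$, and we can bound it without knowing where these points lie. None of the four steps above is needed, and we obtain
\[
\sigma_\alpha^2<\frac{\pi^2}{3}-1=2.2898\ldots\qquad(0<\alpha<1),
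\]
which implies both earlier bounds. A reader who accepts \eqref{eq:celis} will find the whole proof in Section~\ref{sec:var}. We then recover the tail bound of \cite{PV16}, and apply the same cancellation to tables with deletions.

\section{Modeling Robin Hood hashing}

We use \emph{random probing}, as in \cite{CelisT,Mit,PV16}. There are $m$ cells, and $n$ keys are inserted one at a time. A key $x$ comes with cells $h_1(x),h_2(x),\ldots$, and all these cells, for all keys, are independent and uniformly distributed. When $x$ tries $h_j(x)$, we say that the key and the probe have \emph{age} $j$. If the cell is free, $x$ takes it and the insertion ends. Otherwise the Robin Hood (RH) rule leaves the older of the two keys in the cell, and the other one goes on to its own next probe. Ties are broken by any rule that does not look at future probes. Following \cite{PV16}, the \emph{search cost} of a stored key is its age.

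In the \emph{asymptotic model} we fix $0<\alpha<1$, put $n=\lfloor\alpha m\rfloor$, and let $m\to\infty$. We write $X$ for a random variable with the limiting distribution of the age of a random key, and $\mu_\alpha$, $\sigma_\alpha^2$ for its mean and variance. As in \cite{PV16}, a full table is approached by letting $\alpha\to1$ afterwards. We will work with the sequences
\begin{equation}\label{eq:def}
u_i=\alpha\Pr\{X\ge i\},\qquad r_i=\sum_{j\ge i}u_j .
\end{equation}
Thus $u_i$ is the fraction of cells that hold a key of age at least $i$, and
\[
u_1=\alpha,\qquad r_1=\alpha\mu_\alpha,\qquad u_i=r_i-r_{i+1}.
\]

Several derivations of \eqref{eq:celis} are known. After the original one \cite{CelisT}, Mitzenmacher \cite{Mit} obtained it from a fluid limit, and Poblete and Viola \cite{PV16} by differentiating with respect to the load factor. We include a derivation to keep the paper self-contained. Its starting observation, on when a cell acquires a key of age at least $i$, is the one behind the differential equations of \cite{Mit}. We apply it directly to the finished table.

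\section{Analysis without deletions}

In a finite table, let $N_i$ be the number of keys of age at least $i$, and let $R_i=\sum_{j\ge i}N_j$. Exactly $N_j$ probes of age $j$ have been made, so $R_i$ counts the probes of age at least $i$. Under RH, the age of the key in a cell is the largest age of a probe that the cell has received. Hence
\begin{center}
\emph{the $R_i$ probes of age at least $i$ have hit exactly $N_i$ distinct cells.}
\end{center}

Fix $i$. The age of each probe is determined before its cell is revealed. We may therefore run the algorithm by reading the cells of the probes of age at least $i$ from one infinite list of independent uniform cells, and those of the other probes from a second, independent list. Then $N_i=D(R_i)$, where $D(k)$ is the number of distinct cells among the first $k$ entries of the first list.

The ratio $D(k)/m$ has mean $1-(1-1/m)^k$. Its variance is at most $1/m$, because the events that two given cells are missed are negatively correlated. So $D(\lfloor xm\rfloor)/m\to1-e^{-x}$ in probability for each $x\ge0$. The supremum of the error over $x\ge0$ also tends to $0$ in probability. Indeed, both functions are nondecreasing with values in $[0,1]$, so this supremum is at most $1/K$ plus the largest error at the $K$ points where $1-e^{-x}=0,1/K,\ldots,(K-1)/K$. We may thus substitute the random value $x=R_i/m$, and get
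\begin{equation}\label{eq:lln}
N_i/m-\bigl(1-e^{-R_i/m}\bigr)\longrightarrow0\qquad\text{in probability.}
\end{equation}

Since $N_1=n$, the case $i=1$ gives $R_1/m\to\ln\beta$. Since $R_{i+1}=R_i-N_i$, induction shows that $R_i/m$ and $N_i/m$ converge in probability to constants $r_i$ and $u_i=1-e^{-r_i}$, with $r_{i+1}=r_i-u_i$. The $r_i$ are nonnegative and decreasing, so $u_i\to0$, and hence $r_i\to0$. A random key has age at least $i$ with probability $\E N_i/n\to u_i/\alpha$. The limiting distribution therefore exists, and these constants are the ones in \eqref{eq:def}. We have recovered the recurrence \eqref{eq:celis}:

\begin{theorem}[Celis]\label{thm:rec}
For RH with random probing, in the asymptotic model, $r_1=\ln\beta$ and $u_i=1-e^{-r_i}$ for all $i\ge1$. \qed
\end{theorem}

We remark that $\sigma^2_\alpha$ is also the limit of the variances for finite tables. The $k$th probe of an insertion has age at most $k$, and is made with probability at most $\alpha^{k-1}$. Hence $\E N_i/n\le\beta\alpha^{i-1}$ for every $m$, and all moments converge by dominated convergence.

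\subsection{Bounding the variance}\label{sec:var}

The cancellation is carried out by the following identity, which does not involve hashing. It is a rearranged discrete form of Hoeffding's covariance formula \cite{Hoe}.

\begin{lemma}\label{lem:id}
Let $X$ be a positive integer random variable with finite mean and with variance $\sigma^2$, and define $u_i$ and $r_i$ by \eqref{eq:def}. Then
\begin{equation}\label{eq:id}
\alpha\sigma^2+\frac{1-\alpha}{\alpha}\,r_1^2=\sum_{i\ge1}(1-u_i)(2r_i-u_i).
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{align*}
\alpha\sigma^2+r_1^2/\alpha=\alpha\,\E X^2&=\sum_{i\ge1}(2i-1)u_i=\sum_{i\ge1}(2r_i-u_i),\\
r_1^2&=\sum_{i\ge1}(r_i^2-r_{i+1}^2)=\sum_{i\ge1}u_i(2r_i-u_i).
\end{align*}
Subtract the second line, which is finite, from the first.
\end{proof}

For RH, Theorem~\ref{thm:rec} says that $u_i=r_i-r_{i+1}=1-e^{-r_i}$. Dropping the second term on the left of \eqref{eq:id}, and taking a factor $u_i$ out of each term on the right, we get
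\begin{equation}\label{eq:riemann}
\alpha\sigma_\alpha^2\le\sum_{i\ge1}(r_i-r_{i+1})\,g(r_i),
\qquad\text{where}\quad g(x)=\frac{2x}{e^x-1}-e^{-x}.
\end{equation}
The function $g$ is decreasing. To see this, put $u=1-e^{-x}$, so that $x=\sum_{k\ge1}u^k/k$ and
\begin{equation}\label{eq:g}
g(x)=(1-u)\Bigl(\frac{2x}{u}-1\Bigr)
=(1-u)\Bigl(1+\sum_{k\ge2}\frac{2u^{k-1}}{k}\Bigr)
=1-\sum_{k\ge2}\frac{2u^k}{k(k+1)}.
\end{equation}
The $i$th term of \eqref{eq:riemann} is therefore at most the integral of $g$ over $[r_{i+1},r_i]$. Adding these integrals, and using $du=(1-u)\,dx$, we find
\begin{equation}\label{eq:int}
\alpha\sigma_\alpha^2\le\int_0^{r_1}g(x)\,dx
=\int_0^\alpha\Bigl(1+\sum_{k\ge2}\frac{2u^{k-1}}{k}\Bigr)du
=\alpha+2\sum_{k\ge2}\frac{\alpha^k}{k^2}.
\end{equation}
Dividing by $\alpha$ and recalling that $\sum_{k\ge2}k^{-2}=\pi^2/6-1$, we obtain the main result.

\begin{theorem}\label{thm:main}
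For RH with random probing, in the asymptotic model with any load factor $0<\alpha<1$, the search cost of a random key has variance
\[
\sigma_\alpha^2\le1+2\sum_{k\ge2}\frac{\alpha^{k-1}}{k^2}<\frac{\pi^2}{3}-1 .
\]
In particular, \eqref{eq:PV} holds. \qed
\end{theorem}

The two terms of $g$ explain the constant. The first has integral $\pi^2/3$ over $(0,\infty)$, and it is implicit in \cite{PV16}: for their function $Q$, the substitution $x=Q(t)$ gives
\[
2\int_1^\infty Q(t)\,dt-r_1^2=\int_0^{r_1}\frac{2x}{e^x-1}\,dx .
\]
The second term, $-e^{-x}$, comes from the $-u_i$ in the discrete identity \eqref{eq:id}, and lowers the bound by $1$.

As observed in \cite{CelisT,PV16}, bounded variance yields a fast search algorithm. To find a stored key $x$, inspect the cells $h_j(x)$ in increasing order of $|j-\mu_\alpha|$. At most $2d+1$ integers lie within distance $d$ of $\mu_\alpha$. The expected cost of this \emph{mean-centered search} is therefore at most
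\[
1+2\,\E|X-\mu_\alpha|\le1+2\sigma_\alpha<4.03,
\]
whatever the load factor.

\subsection{Bounding the tail}

The differential equation is also used in \cite{PV16} to bound the tail of $X$. That bound, which played no part in Theorem~\ref{thm:main}, can be read off the recurrence as well. By convexity, $e^{-u}-1+u\le u/e$ for $0\le u\le1$. Hence
\[
\frac{u_{i+1}}{1-u_{i+1}}=e^{r_i-u_i}-1
=\frac{e^{-u_i}-1+u_i}{1-u_i}\le\frac1e\cdot\frac{u_i}{1-u_i}.
\]
Starting from $u_1/(1-u_1)=\beta-1$, we get $u_i/(1-u_i)\le(\beta-1)e^{1-i}$. Solving for $u_i$ gives the bound of Poblete and Viola,
\[
\Pr\{X\ge i\}=\frac{u_i}{\alpha}\le\frac{\beta}{\beta-1+e^{i-1}}.
\]

\section{Analysis with deletions}

Suppose now that, once the load factor is $\alpha$, insertions of new keys alternate with deletions of random keys. The cell of a deleted key is marked, and later insertions treat it as free. As in \cite{PV16}, we assume that the infinite table is in a steady state, in which the fractions $u_i$ are constant and expected gains balance expected losses. This assumption defines the model for this section; we do not prove that finite tables converge to it.

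A deletion removes a key of age at least $j$ with probability $u_j/\alpha$, and each probe of age $j$ creates one such key. An insertion must therefore make, on average, $u_j/\alpha$ probes of age $j$, and so $r_i/\alpha$ probes of age at least $i$. Each of the latter increases the number of cells holding a key of age at least $i$ with probability $1-u_i$, and no other probe changes that number. Balancing this gain against the loss $u_i/\alpha$, we obtain
\begin{equation}\label{eq:del}
r_i(1-u_i)=u_i .
\end{equation}
In particular, $r_1=\alpha\beta=\beta-1$ and $1-u_i=1/(1+r_i)$. This is the recurrence of \cite[Section 4]{PV16}.

\subsection{Bounding the variance with deletions}

We apply Lemma~\ref{lem:id} again. By \eqref{eq:del}, the $i$th term on the right of \eqref{eq:id} is $u_i+u_i^2$. On the left, $\frac{1-\alpha}{\alpha}r_1^2=r_1=\sum_iu_i$. We are left with the exact formula
\begin{equation}\label{eq:squares}
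\alpha\sigma_\alpha^2=\sum_{i\ge1}u_i^2 .
\end{equation}
Since $u_i\le\alpha$, it follows that $\sigma_\alpha^2\le r_1=\beta-1$.

For a two-sided estimate, write \eqref{eq:squares} as $\alpha\sigma_\alpha^2=\alpha\beta-S$, where
\[
S=\sum_{i\ge1}u_i(1-u_i)=\sum_{i\ge1}\frac{r_i-r_{i+1}}{1+r_i}.
\]
This is a lower Riemann sum for $\int_0^{\beta-1}dx/(1+x)=\ln\beta$. The upper sum on the same partition exceeds it by $\sum_iu_i(u_i-u_{i+1})\le\alpha^2$. Thus $\ln\beta-\alpha^2\le S\le\ln\beta$, and we have proved the following.

\begin{theorem}\label{thm:del}
In the steady-state model for RH with insertions and deletions at load factor $0<\alpha<1$, the search cost of a random key has variance $\sigma_\alpha^2\le\beta-1$, and
\[
\beta-\frac{\ln\beta}{\alpha}\;\le\;\sigma_\alpha^2\;\le\;\beta-\frac{\ln\beta}{\alpha}+\alpha .
\]
In particular, $\sigma_\alpha^2=\beta-\ln\beta+O(1)$. \qed
\end{theorem}

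The earlier upper bounds were $\beta+1/3$ \cite{PV16} and $\beta$ \cite{PV19}. For $\beta=100$, Theorem~\ref{thm:del} places the variance between $95.34$ and $96.34$, in agreement with the value $95.60$ computed in \cite{PV16}.

\begin{thebibliography}{9}

\bibitem{CelisT}
P.~Celis. \emph{Robin Hood Hashing}. PhD thesis, University of Waterloo, 1986.

\bibitem{CLM}
P.~Celis, P.-\AA.~Larson and J.~I.~Munro. Robin Hood hashing. In \emph{Proc.\ 26th IEEE Symposium on Foundations of Computer Science}, pages 281--288, 1985.

\bibitem{Hoe}
W.~Hoeffding. Ma{\ss}stabinvariante Korrelationstheorie. \emph{Schriften des Mathematischen Instituts und des Instituts f\"ur Angewandte Mathematik der Universit\"at Berlin}, vol.~5, 1940.

\bibitem{Mit}
M.~Mitzenmacher. A new approach to analyzing Robin Hood hashing. arXiv:1401.7616, 2014.

\bibitem{PV16}
P.~V.~Poblete and A.~Viola. Robin Hood Hashing \emph{really} has constant average search cost and variance in full tables. arXiv:1605.04031, 2016.

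\bibitem{PV19}
P.~V.~Poblete and A.~Viola. Analysis of Robin Hood and other hashing algorithms under the random probing model, with and without deletions. \emph{Combinatorics, Probability and Computing}, 28(4):600--617, 2019.

\end{thebibliography}
\end{document}
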